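\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Brf}{B_{\rm rf}}
\newcommand{\abg}{a_{\rm bg}}
\newcommand{\dmu}{\delta\mu}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Autler--Townes splitting of a Feshbach resonance by the full rf amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gayen \textit{et al.} recently split the 1007~G Feshbach resonance of $^{87}$Rb with a transverse 751~MHz field, by $0.208(15)$ times the rf amplitude. We show theoretically that this ratio rises to one if the field points along the bias and is tuned to a bound state of the entrance channel. For an isolated resonance, the ratio is independent of the interatomic potential, the resonance width, and the transition matrix element. We bound its correction without the rotating-wave approximation and show that no weak longitudinal waveform of the same rms field does better. For $^{87}$Rb the required frequency is 26~MHz, and the amplitude that produced a splitting of 0.24~G is predicted to produce 1.14~G. A closed-form solution for strong driving gives about 6.5~G at amplitudes already available in this band. At every amplitude, one can choose the frequency so that the resonance and all drive-induced loss vanish exactly. The interaction can thus be switched, at the bare resonance position, between two elastic settings. Elsewhere the drive causes two-body loss, which we quantify.
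\end{abstract}
\maketitle

Much of the appeal of ultracold gases lies in the freedom to choose how their atoms interact \cite{Bloch}. At low energy that choice is summarized by the $s$-wave scattering length $a_s$, and it is usually made by setting a bias field $B$ near a Feshbach resonance \cite{Chin}. Large bias fields are slow to change, so experiments on interaction dynamics \cite{Journeaux} benefit from a second, faster control.

Laser light can provide this control. It has produced an Autler--Townes doublet from a Feshbach resonance \cite{Bauer}, and molecular dark states reduce the accompanying spontaneous emission \cite{Wu,Jagannathan}. Radio-frequency fields avoid spontaneous emission altogether and can couple the resonant molecule to other bound states \cite{Kaufman,Hanna,Huang,Ding}. Modulating the energy of the molecule creates additional resonances \cite{Smith,Sykes,Dauer,Guthmann25,Wang25}. Such modulation has also been used to couple two closed-channel states, giving a bound state in the continuum in $^6$Li \cite{Guthmann26} and a transparency window in Cs \cite{Wang26}.

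Following the proposal of Ding \textit{et al.} \cite{Ding}, Gayen \textit{et al.} \cite{Gayen} dressed the 1007~G resonance of $\ket{F=1,m_F=1}$ $^{87}$Rb atoms with a transverse field of amplitude $\Brf$ at 751~MHz. They observed a doublet of separation
\begin{equation}
\Delta B=\alpha\Brf,\qquad \alpha=0.208(15).
\label{alpha}
\end{equation}
An input power of 100~W gave $\Brf=1.14$~G and $\Delta B\approx0.24$~G. This is no larger than the width of the undressed loss feature, which hindered switching at the bare resonance. They identified a doubling of $\Delta B$ and a test of elasticity as the next goals.

In this Letter, we show that the same resonance can be split with $\alpha=1$, which is 4.8 times the value in \eref{alpha} and the optimum for a weak longitudinal drive. The rf field is applied along the bias, and the partner state is the last vibrational level of the entrance channel itself. Lang \textit{et al.} \cite{Lang} drove this transition in trapped molecules at a lower bias field and described it by a two-level model. We treat its effect on scattering, including the continuum and all orders in the drive.

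We begin with the bare resonance, described by the standard two-channel model \cite{Chin,Kohler}. The entrance channel has a Hamiltonian $H_{\rm bg}$ with an arbitrary short-range potential that supports bound states. It is coupled, through a wave function $\ket{w}$, to one closed-channel state of energy $\dmu(B-B_c)$ relative to threshold. We take $\dmu>0$. All static properties that we need are contained in
\begin{equation}
b(E)=B_c+\frac{E-\Sigma(E)}{\dmu},
\label{b}
\end{equation}
where $\Sigma(E)=\bra{w}(E+i0-H_{\rm bg})^{-1}\ket{w}$. For $E<0$, $b(E)$ is the field at which the coupled system has a bound state of energy $E$. Its slope is $b'=1/(Z\dmu)\geq1/\dmu$, with $Z$ the closed-channel fraction of that state. For $E>0$, ${\rm Im}\,b=\Gamma(E)/2\dmu$, where $\Gamma$ is the decay width into the continuum. The resonance lies at $B_0=b(0)$, and $a_s=\abg[1-\Delta/(B-B_0)]$.

Each bound level of $H_{\rm bg}$ that couples to the closed channel is a pole of $b$, and $b$ takes every real value between neighboring poles. At $B=B_0$ there is therefore a bound state below the last background level $-E_b$. We denote its energy by $-\hbar\omega_0$, so that
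\begin{equation}
b(-\hbar\omega_0)=b(0).
\label{res}
\end{equation}

We now add a field $\Brf\cos\omega t$ along the bias. For collision energy $E$, the closed-channel amplitude acquires harmonics $\beta_n$ at energies $E+n\hbar\omega$. Writing $x=B-B_0$, $s=\Brf/2$, and $d_n=b(E+n\hbar\omega)-B_0$, we find (see End Matter)
\begin{equation}
(d_n-x)\beta_n-s(\beta_{n+1}+\beta_{n-1})=\eta\,\delta_{n0},
\label{chain}
\end{equation}
where $\eta$ is the source provided by the incoming wave. Recurrences of this type are known from driven zero-range models \cite{Sykes,Dauer}. The response $g=\beta_0/\eta$ is
\begin{equation}
g=-\left[x-d_0-U(x)-\frac{s^2}{x-d_{-1}-L(x)}\right]^{-1},
\label{g}
\end{equation}
with the continued fractions
\begin{equation*}
U=\cfrac{s^2}{x-d_1-\cfrac{s^2}{x-d_2-\cdots}},\quad
L=\cfrac{s^2}{x-d_{-2}-\cfrac{s^2}{x-d_{-3}-\cdots}}.
\end{equation*}
At $E=0$ this gives the exact scattering length, $a_s=\abg(1+\Delta g)$.

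The key feature of \eref{chain} is that neighboring harmonics are coupled by $\Brf/2$ whatever the molecular structure. At $E=0$ and $\omega=\omega_0$, two of them are degenerate, $d_0=d_{-1}=0$. For a weak drive $U$ and $L$ are negligible, and
\begin{equation}
\frac{a_s}{\abg}\simeq1-\frac{\Delta/2}{x-\Brf/2}-\frac{\Delta/2}{x+\Brf/2}.
\label{doublet}
\end{equation}
The error is controlled as follows. Suppose that all other harmonics satisfy $|d_n|\geq d$, and that $\Brf\leq d/4$. Then $a_s$ has exactly two poles $B_\pm$ in the complex disk $|B-B_0|\leq\Brf$, and
\begin{equation}
\left|\frac{B_+-B_-}{\Brf}-1\right|\leq1.7\,\epsilon^2,\qquad
\epsilon=\frac{\Brf}{2(d-2\Brf)}
\label{bound}
\end{equation}
(see End Matter). The splitting $\Delta B={\rm Re}(B_+-B_-)$ thus obeys $\alpha=1$, with a correction of second order in the amplitude.

The two-level expression of Ref.~\cite{Gayen} shows why no molecular parameter survives. It reads $\alpha=\mu_{12}/\sqrt{\dmu_1\dmu_2}$, where $\mu_{12}$ is the transition moment and $\dmu_{1,2}$ are the magnetic moments of the two levels relative to threshold. In our case both levels owe their moments to the same closed-channel state. Hence $\dmu_i=Z_i\dmu$ and $\mu_{12}=\sqrt{Z_1Z_2}\,\dmu$, and the fractions $Z_i$ cancel. A weakly coupled partner is also weakly tunable, and the two effects compensate exactly.

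Neither additional tones nor additional partner states can improve on this. At fixed frequency and to leading order in amplitude, every periodic longitudinal waveform with zero mean and rms value $B_{\rm rms}$ leaves a pole at
\begin{equation}
|B-B_0|\leq B_{\rm rms}/\sqrt2
\label{opt}
\end{equation}
(see End Matter). The doublet in \eref{doublet} attains this limit.

For $^{87}$Rb, the last background level has $E_b=h\times24$~MHz. Its avoided crossing with the Feshbach state has a measured gap $2V=h\times13.332$~MHz \cite{Lang}. These data place $\omega_0/2\pi$ near 26~MHz and give $\dmu_2/h\approx0.25$~MHz/G, compared with $\dmu/h=3.96$~MHz/G \cite{Gayen}. We estimate the other harmonics to be at least $d=6$~G away (see End Matter). With this $d$ and $\Brf=1.14$~G, \eref{bound} gives $\Delta B=1.14$~G to within 0.05~G. This is more than twice the goal set in Ref.~\cite{Gayen}, with no increase in amplitude. A collision energy of $k_B\times2~\mu$K, the temperature of that experiment, displaces the doublet by only $(E/2)(1/\dmu+1/\dmu_2)\approx0.09$~G.

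The lower frequency brings a further gain, because amplitudes above 8~G have been applied to ultracold atoms at both 13~MHz and 56~MHz \cite{Guthmann25,Guthmann26}. Such fields lie outside the range of \eref{bound}, but the problem remains solvable for a narrow resonance, $\Gamma\ll\hbar\omega$. In this limit $d_n=nB_\omega$ for $n\neq-1$, where $B_\omega=\hbar\omega/\dmu$. The remaining entry, $d_{-1}=-B_\omega+ps$, is set by fine tuning of $\omega$. With $\xi=x/B_\omega$ and Bessel functions of argument $z=\Brf/B_\omega$, we obtain (see End Matter)
\begin{equation}
\frac{a_s}{\abg}=1-\frac{\Delta}{s}\,
\frac{J_{-\xi}\,(J_\xi-pJ_{1+\xi})}{\dfrac{2\sin\pi\xi}{\pi z}+pJ_{1+\xi}J_{-1-\xi}}.
\label{bessel}
\end{equation}
Choosing $p=J_0/J_1$ restores $a_s=\abg$ at $B_0$. The doublet then consists of the roots of
\begin{equation}
\sum_{m=-\infty}^{\infty}\frac{J_m^2}{\xi+1-m}=\frac{2J_1}{zJ_0}
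\label{poles}
\end{equation}
in $-1<\xi<0$ and $0<\xi<1$. Table~\ref{tab} lists the results. The largest splitting is 27 times that of Ref.~\cite{Gayen}, although the branches are strongly damped at this amplitude.

\begin{table}[b]
\caption{Dressing of the 1007~G resonance. In the transverse row, $\Delta B$ and $\alpha$ were measured in Ref.~\cite{Gayen}, and $\Omega$ and $\rho$ follow from its two-level model. The longitudinal rows are predictions of the narrow-resonance solution at 26~MHz, for $z=0.174$, 0.6, and 1.2. The residual $\rho$ refers to $E=k_B\times2~\mu$K. Both $\rho$ and $a_{\rm res}$ are evaluated at $B_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Drive&$\Brf$&$\Delta B$&$\alpha$&$\Omega/2\pi$&$\rho$&$a_{\rm res}$\\
&(G)&(G)&&(MHz)&&($a_0$)\\
\hline
Transv.&1.14&0.24&0.208(15)&0.85&0.19&---\\
Long.&1.14&1.14&1.00&1.1&0.11&$1.1\times10^4$\\
Long.&3.9&3.8&0.95&4.0&0.0085&$8\times10^2$\\
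Long.&7.9&6.5&0.82&9.4&0.0016&$1.4\times10^2$
\end{tabular}
\end{ruledtabular}
\end{table}

We next consider elasticity and switching, returning to the general model. A pair can absorb rf quanta and leave with excess kinetic energy. In \eref{g} this process enters only through ${\rm Im}\,U$, so at any amplitude
\begin{equation}
{\rm Im}\,a_s=-\frac{|a_s-\abg|^2}{a_{\rm res}},\qquad a_{\rm res}=\frac{\abg\Delta}{{\rm Im}\,U}.
\label{loss}
\end{equation}
For a weak drive $a_{\rm res}\propto\Brf^{-2}$. On the two branches our scheme is therefore lossier than the transverse one, for which calculations find negligible dissociation \cite{Ding,Gayen}.

Between the branches, however, the loss has an exact zero. When
\begin{equation}
x-d_{-1}-L(x)=0,
\label{dark}
\end{equation}
\eref{chain} is solved with $\beta_n=0$ for all $n\geq0$. The elastic phase shift then equals its background value, and every inelastic amplitude vanishes. A frequency satisfying \eref{dark} exists for every $B$, $E$, and $\Brf>0$ (see End Matter). Related zeros occur in driven zero-range models \cite{Smith,Dauer}. The transparency of Ref.~\cite{Wang26} is also of this kind, but there it was derived in the rotating-wave approximation, with absorption added phenomenologically.

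This provides a switch at $B=B_0$. With the drive off, the atoms scatter resonantly and, being in their ground state, elastically. With the drive on and \eref{dark} satisfied at threshold, they scatter elastically with $a_s=\abg$. At a small collision energy $E$ the cancellation is incomplete, and the resonant part of the amplitude, in units of $\abg$, is
\begin{equation}
\rho=|\Delta g|\simeq\frac{4\,\dmu\,\Delta\,E}{(\hbar\Omega)^2}.
\label{rho}
\end{equation}
Here $\Omega$ is an effective Rabi frequency, with $\hbar\Omega=\sqrt{\dmu\,\dmu_2}\,\Brf$ for a weak drive (see End Matter). The associated loss is of order $\rho^2$. Compared with the transverse scheme at 1.14~G, the residual is smaller by a factor of 1.8 at equal amplitude and by more than 20 at 3.9~G (Table~\ref{tab}).

In conclusion, dressing an isolated Feshbach resonance with a bound state of its own entrance channel splits it by the full rf amplitude, the most that a weak longitudinal drive allows. For $^{87}$Rb this raises $\alpha$ by a factor of 4.8 and lowers the drive frequency by a factor of 29. It also provides a switch at the bare resonance whose two settings are both elastic.

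These results await an experimental test. Equations~(\ref{g}), (\ref{bound}), (\ref{loss}), and (\ref{dark}) are exact within the two-channel model, whereas the $^{87}$Rb values also rely on the parameter estimates in End Matter. We have not treated the switching transient or three-body loss. In particular, the transparent state contains a molecular admixture proportional to $\Omega^{-2}$, which can relax in collisions with a third atom. The law $\alpha=1$ can be checked by loss spectroscopy, using a coil coaxial with the bias coils and an independent calibration of $\Brf$.

\onecolumngrid
\begin{center}{\bf End Matter}\end{center}
\twocolumngrid

\textit{Floquet scattering solution---}The Zeeman energy of the separated atoms contributes only a global phase. The entrance-channel wave function $\ket{u}$ and the closed-channel amplitude $\beta$ then obey
\begin{align*}
i\hbar\,\partial_t\ket{u}&=H_{\rm bg}\ket{u}+\beta\ket{w},\\
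i\hbar\,\partial_t\beta&=\dmu(B-B_c+2s\cos\omega t)\beta+\langle w|u\rangle.
\end{align*}
We expand both in harmonics $e^{-iE_nt/\hbar}$, with $E_n=E+n\hbar\omega$. Let $\ket{\phi_E}$ be the real, energy-normalized background scattering state, with phase shift $\delta_{\rm bg}$. Outgoing boundary conditions give
\begin{equation*}
\ket{u_n}=\delta_{n0}\ket{\phi_E}+\beta_n(E_n+i0-H_{\rm bg})^{-1}\ket{w}.
\end{equation*}
Inserting this in the second equation and dividing by $\dmu$ yields \eref{chain}, with $\eta=\langle w|\phi_E\rangle/\dmu$. For the solution that decays at large $|n|$, the equations with $n\geq1$ give $-s\beta_1=U\beta_0$, and those with $n\leq-2$ give $-s\beta_{-2}=L\beta_{-1}$. The equations with $n=0$ and $-1$ then give \eref{g}.

The asymptotic form of $u_0$ determines the elastic $S$-matrix element,
\begin{equation*}
S_{00}=e^{2i\delta_{\rm bg}}\left[1-i\,\Gamma(E)\,g/\dmu\right],
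\end{equation*}
where $\Gamma=2\pi|\langle w|\phi_E\rangle|^2$. For wave number $k\to0$ we have $\Gamma\to2k\abg\dmu\,\Delta$ \cite{Chin} and $S_{00}\to1-2ika_s$, so $a_s=\abg(1+\Delta g)$. At threshold, $d_n$ is real for $n\leq0$, and therefore ${\rm Im}(1/g)={\rm Im}\,U$. This is \eref{loss}. Multiplying \eref{chain} by $\beta_n^*$, summing over $n\geq1$, and taking the imaginary part shows that
\begin{equation}
{\rm Im}\,U=\sum_{n\geq1}\frac{\Gamma(E_n)}{2\dmu}\left|\frac{\beta_n}{\beta_0}\right|^2.
\label{imU}
\end{equation}

\textit{Error bound for the splitting---}Let $K$ be the tridiagonal matrix with diagonal entries $d_n$ and off-diagonal entries $-s$. Let $K_+$ and $K_-$ be its restrictions to $n\geq1$ and $n\leq-2$. Then $U$ and $L$ equal $s^2$ times the corner elements of $(x-K_+)^{-1}$ and $(x-K_-)^{-1}$.

On the disk $|x|\leq2s$, the diagonal entries of $x-K_\pm$ have modulus at least $d-2s$, and the off-diagonal part has norm at most $2s$. Hence $\|(x-K_\pm)^{-1}\|\leq1/(d-4s)=\epsilon/s$. The functions $U$ and $L$ are thus analytic on the disk, with
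\begin{equation*}
|U|,|L|\leq\epsilon s,\qquad|U'|,|L'|\leq\epsilon^2.
\end{equation*}
The assumption $\Brf\leq d/4$ means that $\epsilon\leq1/4$.

For $d_0=d_{-1}=0$, \eref{g} becomes
\begin{equation*}
g=-\frac{x-L}{(x-U)(x-L)-s^2}.
\end{equation*}
The numerator cannot vanish at a root of the denominator, so each root is a pole. Set $P=(U+L)/2$, $Q=(U-L)/2$, and $R=s\sqrt{1+Q^2/s^2}$. The roots are the fixed points of the two maps $x\mapsto P(x)\pm R(x)$. We have
\begin{equation*}
|R-s|\leq s\left(1-\sqrt{1-\epsilon^2}\right)\leq0.51\,\epsilon^2s.
\end{equation*}
Both maps therefore send the disk into $|x|\leq1.3s$. Their derivatives are bounded by $\epsilon^2+\epsilon^3/\sqrt{1-\epsilon^2}<1$, so each has exactly one fixed point $x_\pm$.

Let $y=|x_+-x_--2s|$. Subtracting the two fixed-point equations gives
\begin{equation*}
y\leq\epsilon^2(2s+y)+1.02\,\epsilon^2s.
\end{equation*}
Thus $y\leq3.02\,\epsilon^2s/(1-\epsilon^2)\leq1.7\,\epsilon^2\Brf$, which proves \eref{bound}. At the poles, $x-U$ and $x-L$ both equal $\pm s[1+O(\epsilon)]$. Each residue of $-g$ is therefore $1/2+O(\epsilon)$, as in \eref{doublet}.

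\textit{Optimal waveform---}For a bounded waveform $\sum_{j\neq0}c_je^{-ij\omega t}$, the matrix becomes $K_{nm}=d_n\delta_{nm}-c_{n-m}$, with $c_0=0$ and $c_{-j}=c_j^*$. Let all $c_j$ scale with a small parameter $\lambda$. We allow any finite set $\mathcal R$ of harmonics to be resonant, $d_n=O(\lambda)$, while the others remain bounded away from zero. The set contains $n=0$. It contains no $n>0$, because those harmonics have a finite width ${\rm Im}\,d_n>0$.

For $x=O(\lambda)$, eliminating the nonresonant harmonics changes the restriction $K_{\mathcal R}$ only by $O(\lambda^2)$. Since $K_{\mathcal R}$ is Hermitian, to leading order
\begin{equation*}
g=\sum_i\frac{q_i}{x_i-x},\qquad q_i>0,\qquad\sum_iq_i=1.
\end{equation*}
The second moment of these weights is
\begin{equation*}
\sum_iq_ix_i^2=(K_{\mathcal R}^2)_{00}\leq\sum_{j<0}|c_j|^2=\tfrac12B_{\rm rms}^2.
\end{equation*}
At least one pole must therefore satisfy \eref{opt}. For a single tone, $B_{\rm rms}/\sqrt2=\Brf/2$.

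\textit{Exact transparency---}Define $f_m=d_{-m}-x-s^2/f_{m+1}$ for $m\geq1$ and $\hbar\omega>E$. Equation~(\ref{dark}) is the condition $f_1=0$. When it holds, the equations with $n\leq-1$ have a decaying solution with $\beta_0=0$ and $\beta_{-1}\neq0$. Normalizing it to $\beta_{-1}=-\eta/s$ and setting $\beta_n=0$ for $n\geq0$ solves all of \eref{chain}. Then $u_0=\phi_E$ and $u_n=0$ for $n>0$, as claimed.

To show that a root exists, note that $b(E)$ decreases linearly as $E\to-\infty$. The continued fractions therefore converge and are real meromorphic functions of $\omega$. Differentiating them gives
\begin{equation*}
\frac{\partial f_1}{\partial\omega}=-\hbar\sum_{m\geq1}m\,b'(E_{-m})\left(\frac{\beta_{-m}}{\beta_{-1}}\right)^2\leq-\frac{\hbar}{\dmu}.
\end{equation*}
At $\hbar\omega=E+E_b$, the term $d_{-1}$ has a pole. The term $-s^2/f_2$ cannot cancel it, because it also decreases with $\omega$ and its poles have residues of the same sign. So $f_1$ starts from $+\infty$ just above this frequency. It then falls to $-\infty$, either at the next pole or as $\omega\to\infty$, and must cross zero.

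Now let $f_1=0$ at $E=0$. For small $E$, \eref{g} gives $g\simeq-f_1/s^2\simeq-E\,\partial_Ef_1/s^2$. This is \eref{rho}, with
\begin{equation}
\frac{1}{(\hbar\Omega)^2}=\frac{1}{\dmu\,\Brf^2}\sum_{m\geq1}b'(-m\hbar\omega)\left(\frac{\beta_{-m}}{\beta_{-1}}\right)^2.
\label{Omega}
\end{equation}
For a weak drive only $m=1$ contributes, and $b'(-\hbar\omega_0)=1/\dmu_2$.

\textit{Strong driving---}For a narrow resonance, $\Sigma(E)-\Sigma(0)$ is negligible compared with $\hbar\omega$ except close to a background level. Near the last level it is $V^2/(E+E_b)$, where $V$ is the coupling to that level. We assume that no other harmonic is resonant. At threshold this gives $d_n=nB_\omega$ for $n\neq-1$, and
\begin{equation}
\dmu\,ps=\frac{V^2}{\hbar\omega-E_b}.
\label{p}
\end{equation}
The recurrence $J_{\nu-1}+J_{\nu+1}=(2\nu/z)J_\nu$ \cite{DLMF} shows that the decaying solutions are $\beta_n\propto J_{n-\xi}$ for $n\geq0$ and $\beta_{-m}\propto(-1)^mJ_{m+\xi}$ for $m\geq1$. Hence $U=-sJ_{1-\xi}/J_{-\xi}$ and $L=sJ_{2+\xi}/J_{1+\xi}$. Applying the recurrence once more,
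\begin{align*}
x-U&=-sJ_{-1-\xi}/J_{-\xi},\\
x-d_{-1}-L&=s\,(J_\xi/J_{1+\xi}-p).
\end{align*}
We insert these in \eref{g} and use $J_{1+\xi}J_{-\xi}+J_\xi J_{-1-\xi}=-2\sin(\pi\xi)/\pi z$ \cite{DLMF} to obtain \eref{bessel}. At $\xi=0$, \eref{dark} requires $p=J_0/J_1$. The identity \cite{Newberger}
\begin{equation*}
\sum_m\frac{J_m^2}{\nu-m}=\frac{\pi J_\nu J_{-\nu}}{\sin\pi\nu},
\end{equation*}
with $\nu=1+\xi$, turns the pole condition into \eref{poles}.

The left side of \eref{poles} decreases from $+\infty$ to $-\infty$ between consecutive integers, so each interval contains one root. The pairs $(\xi_-,\xi_+)$ are $(-0.090,0.083)$, $(-0.333,0.240)$, and $(-0.682,0.305)$ for $z=0.174$, 0.6, and 1.2. They can be checked by substitution, keeping $|m|\leq3$.

Since $\sum_{m\geq1}J_m^2=(1-J_0^2)/2$, Eqs.~(\ref{Omega}) and (\ref{p}) give
\begin{equation*}
\frac{1}{(\hbar\Omega)^2}=\frac{J_0^2}{4V^2J_1^2}+\frac{1-J_0^2}{2J_1^2(\dmu\,\Brf)^2}.
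\end{equation*}
For a constant width $\Gamma(E_n)=\bar\Gamma$, \eref{imU} gives ${\rm Im}\,U=\bar\Gamma(1-J_0^2)/(4\dmu J_0^2)$ at $B_0$, to first order in $\bar\Gamma$. These expressions supply the last three columns of Table~\ref{tab}.

\textit{Estimates for $^{87}$Rb---}We use $\abg=100a_0$ and $\Delta=0.21$~G \cite{Chin}, together with the values of $\dmu$, $E_b$, and $V$ quoted in the main text. Equation~(\ref{p}) with $d_{-1}=0$ becomes $\hbar\omega_0(\hbar\omega_0-E_b)=V^2$. This gives $\omega_0/2\pi\approx26$~MHz, $B_\omega\approx6.6$~G, and $Z_2=[1+(\hbar\omega_0/V)^2]^{-1}\approx0.063$. The partner state is thus 94\% entrance channel.

For $n\leq-2$, the inequality $b'\geq1/\dmu$ guarantees $|d_n|\geq B_\omega$ as far as the next background level, 0.63~GHz below threshold \cite{Goral}. An exception requires an accidental resonance involving about 24 or more rf quanta.

For $n\geq1$ we use van der Waals quantum-defect theory \cite{Chin,Julienne}. Well above $h\times6$~MHz it gives a nearly constant width
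\begin{equation*}
\bar\Gamma=\frac{2\,\dmu\,\Delta\,r_{\rm bg}}{1+(1-r_{\rm bg})^2}\approx h\times2~{\rm MHz},
\end{equation*}
where $r_{\rm bg}=\abg/\bar a$ and $\bar a=79a_0$. For this $r_{\rm bg}$, the level shift varies by less than about $\bar\Gamma/2$ above threshold. Hence ${\rm Re}\,d_n$ lies within about 0.3~G of $nB_\omega$, which supports $d=6$~G.

The largest deviation neglected in \eref{bessel} for nearby harmonics is $V^2/[\dmu(2\hbar\omega-E_b)]\approx0.4$~G, at $n=-2$. Such deviations shift the poles only in proportion to the weight of the harmonic concerned. We therefore expect the strong-drive splittings in Table~\ref{tab} to hold to several percent.

Finally, the model omits the weak magnetic dipole interaction between the atoms and lets the field act only on the closed-channel energy. Ref.~\cite{Lang} found that a two-level model of the latter kind reproduces coupled-channels transition moments at this crossing. A correction arises because the entrance channel itself depends slightly on field. By the Breit--Rabi formula, its singlet fraction $(1-4\langle s_z\rangle^2)/4$, where $s_z$ is the electron spin of one atom, changes by $6\times10^{-5}$ per gauss. Even a singlet--triplet difference as large as $E_b$ would then alter $\dmu_2$ by less than 1\%. We estimate a correction to $\alpha$ of no more than this size.

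\end{document}
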